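# Completeness of the Free Parameterization of the Modified Tetrahedron Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all solutions of the Modified Tetrahedron Equation (MTE) whose eight $R$-matrices are built from cyclic functions on the Fermat curve of degree $N\ge2$. No relation between the 32 Fermat points is assumed. The MTE holds if and only if their coordinates are ratios of $N$-th roots of the $3\times3$ minors of eight points in the projective plane. Hence the eight-parameter family of von Gehlen, Pakuliak and Sergeev is the general solution, and the constraint usually imposed on each $R$-matrix follows from the equation. The ordinary tetrahedron equation forces the eight points onto a conic, and the Zamolodchikov–Bazhanov–Baxter solution is its only solution of this form. We also show that four of the eight matrices need not be assumed to have the Fermat form.

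## Introduction

Solutions of Zamolodchikov's tetrahedron equation (TE) [1] give commuting transfer matrices in three dimensions. The basic example with $N$-valued spins is the Zamolodchikov–Bazhanov–Baxter (ZBB) solution [1, 2], whose vertex form [3] is a ratio of four cyclic functions. In the Modified Tetrahedron Equation [4, 5] the weights on the two sides may differ. Starting from Sergeev's rational mapping of a triple Weyl algebra [6], von Gehlen, Pakuliak and Sergeev [7] solved the MTE in terms of eight continuous parameters and sixteen phases. They later parameterized such solutions by theta functions of any genus [8]. Mappings of this kind are now understood as quantum cluster transformations [9, 10], whose periods give identities for cyclic dilogarithms [11]. The TE has also been solved with other quantum dilogarithms [12, 13].

All these results give sufficient conditions. The five-parameter solution of the TE is called complete in [3], but the argument there imposes conditions under which certain summation formulas apply. To our knowledge, no converse has been proved for either equation. The parameters in [7] are related by a functional mapping, and it is not evident that an identity between finite matrices must come from that mapping, especially for small $N$.

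Here we prove the converse for every $N\ge2$, for a larger ansatz than that of [3, 7] and without genericity assumptions. We also identify the solutions with configurations of eight points in the plane. The method is to transport one Weyl generator through both sides of the MTE and compare coefficients. A dihedral symmetry makes one such calculation enough. It also reproves the existence result of [7].

Section 1 describes the action of one $R$-matrix on the Weyl algebra. Section 2 states the main result and derives the basic identity, and Section 3 completes the proof. Section 4 counts the solutions, treats the ordinary TE and weakens the ansatz. Section 5 is a summary.

## 1. The $R$-matrix and its action on the triple Weyl algebra

### 1.1. Fermat matrices

Let $N\ge2$ and $\omega^{1/2}=e^{i\pi/N}$. On $V=\mathbb C^N$ put
$$X|\sigma\rangle=\omega^\sigma|\sigma\rangle,\qquad Z|\sigma\rangle=|\sigma+1\rangle,\qquad U=X^{-1}.$$
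The monomials $X^aZ^b$, $a,b\in\mathbb Z_N$, form a basis of $\mathrm{End}\,V$. A *Fermat point* is a pair $p=(x,y)$ with $x^N+y^N=1$ and $xy\neq0$. It defines a function on $\mathbb Z_N$ by $W_p(0)=1$ and $W_p(n)/W_p(n-1)=y/(1-\omega^nx)$.

**Definition 1.** The *Fermat matrix* of four arbitrary Fermat points is
$$\langle i|R|j\rangle=\delta_{i_2+i_3,\,j_2+j_3}\;\omega^{(j_1-i_1)j_3}\,\frac{W_{p_1}(i_2-i_1)\,W_{p_2}(j_2-j_1)}{W_{p_3}(j_2-i_1)\,W_{p_4}(i_2-j_1)}. \tag{1}$$
It is *balanced* if $x_1x_2=\omega x_3x_4$.

Only balanced matrices occur in [3, 7, 8]. Every Fermat matrix commutes with the three *charges*
$$X_2X_3,\qquad Z_1Z_2,\qquad U_1Z_3. \tag{2}$$
Write $\hat O=ROR^{-1}$, $\check O=R^{-1}OR$, $\Lambda=U_2-\omega x_1U_1$ and $\Lambda'=X_1-x_2X_2$.

**Lemma 1.** *A Fermat matrix is invertible and satisfies*
$$\hat U_1=\frac1{\omega x_4}\Big(U_2-\frac{y_4}{y_1}\Lambda Z_2^{-1}Z_3\Big),\qquad \hat U_2=\omega x_3U_1+\frac{y_3}{y_1}\Lambda Z_1U_3, \tag{3}$$
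$$\check X_1=\omega x_3X_2+\frac{y_3}{y_2}\Lambda'Z_2Z_3^{-1},\qquad \check X_2=\frac{X_1}{\omega x_4}-\frac{y_4}{x_4y_2}\Lambda'Z_1^{-1}X_3, \tag{4}$$
$$\hat U_2-x_2\hat U_1=\frac{y_2}{y_1}\Lambda Z_2^{-1}U_3Z_3\,\hat Z_1. \tag{5}$$
*It is balanced if and only if $\hat Z_1$ commutes with $Z_1$. In that case*
$$\begin{aligned}\hat Z_1&=\frac{x_2y_4}{x_4y_2}X_3-\frac{x_2y_1}{x_4y_2}Z_2X_3Z_3^{-1}+\frac{y_3}{y_2}Z_1Z_2Z_3^{-1},\\ \check Z_2&=\frac{x_1y_4}{x_4y_1}Z_3-\frac{x_1y_2}{x_4y_1}Z_1U_3Z_3+\frac{y_3}{y_1}Z_1Z_2U_3.\end{aligned} \tag{6}$$

*Proof.* The shift $(i_2,i_3)\to(i_2+1,i_3-1)$ multiplies (1) by
$$\frac{y_1}{y_4}\,\frac{1-\omega^{i_2-j_1+1}x_4}{1-\omega^{i_2-i_1+1}x_1}.$$
As in [7], this recursion is the first formula of (3), with $R^{-1}$ cleared. The other four formulas of (3)–(5) come, in order, from the shifts
$$i_1\to i_1-1,\qquad (j_2,j_3)\to(j_2+1,j_3-1),\qquad j_1\to j_1+1,\qquad (i_2,i_3,j_1)\to(i_2+1,i_3-1,j_1+1).$$

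Since $x_1^N\ne1$, the operator $\Lambda$ is invertible. Thus $RO=O'R$ for some $O'$ whenever $O$ is $U_1$, $U_2$, $Z_1$ or a charge. These operators generate all matrices, so the kernel of $R\neq0$ is zero.

Substituting (3) in (5) gives
$$\hat Z_1=\frac{y_1}{y_2}Z_2Z_3^{-1}X_3\Big(\Theta+\frac{y_3}{y_1}Z_1U_3+\frac{x_2y_4}{\omega x_4y_1}Z_2^{-1}Z_3\Big),\qquad \Theta=\Lambda^{-1}\Big(\omega x_3U_1-\frac{x_2U_2}{\omega x_4}\Big).$$
This commutes with $Z_1$ exactly when $\Theta$ is a scalar. Now $\Theta$ is a fractional linear function of $X_2U_1$, which has $N\ge2$ distinct eigenvalues. So it is a scalar exactly when $x_1x_2=\omega x_3x_4$. Then $\Theta=-x_2/(\omega x_4)$, which gives $\hat Z_1$.

For $\check Z_2$, conjugate (5) by $R^{-1}$ and use the charges:
$$\check X_1-\omega x_1\check X_2=\omega\frac{y_1}{y_2}\Lambda'Z_1^{-1}X_3Z_3^{-1}\omega\,\check Z_2 .$$
By (4), in the balanced case the left side is also a multiple of $\Lambda'$, which is invertible and cancels. $\square$

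### 1.2. Symmetric form of a balanced matrix

Take six labels $b,c,d,\bar b,\bar c,\bar d$, where the bar is an involution. Take non-zero numbers $\tau_{ij}=\tau_{ji}$ for the twelve pairs with $j\ne i,\bar i$, and one more, $\tau_{d\bar d}$. For $m=1,2,3,4$ let $(i,j)=(\bar b,\bar c),(b,c),(\bar b,c),(b,\bar c)$ respectively, and put
$$x_m=\alpha_m\frac{\tau_{id}\,\tau_{j\bar d}}{\tau_{i\bar d}\,\tau_{jd}},\qquad y_m=\beta_m\frac{\tau_{d\bar d}\,\tau_{ij}}{\tau_{i\bar d}\,\tau_{jd}}, \tag{7}$$
where $\alpha=(\omega^{-1/2},\omega^{-1/2},\omega^{-1},\omega^{-1})$ and $\beta=(1,1,1,\omega^{-1/2})$.

Every balanced matrix has this form: set $\tau_{i\bar d}=\tau_{jd}=\tau_{d\bar d}=1$ and solve for the rest. The *rescalings* $\tau_{ij}\to t_it_j\tau_{ij}$ do not change (7).

The four Fermat equations are three-term Plücker relations. They say that the $\tau_{ij}^N$ are minors of six vectors in $\mathbb C^2$, taken in the order $b,\bar c,d,\bar b,c,\bar d$. Only the dihedral order of this hexagon matters. Consequently, for each ordering $(p,q,r)$ of $(b,c,d)$,
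$$(\tau_{pq}\tau_{\bar p\bar r}\tau_{\bar q\bar r})^N=(\tau_{p\bar q}\tau_{q\bar r}\tau_{\bar p\bar r})^N+(\tau_{p\bar r}\tau_{q\bar r}\tau_{\bar p\bar q})^N+(\tau_{p\bar r}\tau_{\bar pq}\tau_{\bar q\bar r})^N. \tag{8}$$

Introduce the ratios
$$\xi_q(i,j)=\frac{\tau_{qi}\,\tau_{\bar qj}}{\tau_{\bar qi}\,\tau_{qj}}.$$
They obey $\xi_q(i,j)\xi_q(j,k)=\xi_q(i,k)$, $\xi_{\bar q}=\xi_q^{-1}$ and $\xi_q(p,\bar p)=\xi_p(q,\bar q)$. The matrix $R$ depends only on them, since
$$x_m=\alpha_m\xi_d(i,j),\qquad \frac{y_3}{y_1}=\xi_c(\bar b,d),\qquad \frac{y_4}{y_1}=\omega^{-1/2}\xi_b(\bar c,\bar d),\qquad \frac{y_3}{y_2}=\xi_b(\bar d,c).$$

Rename the Weyl generators as
$$h_{cd}=U_1,\quad h_{dc}=Z_1,\quad h_{bd}=U_2,\quad h_{db}=Z_2^{-1},\quad h_{bc}=X_3,\quad h_{cb}=Z_3^{-1}, \tag{9}$$
with $h_{\bar pq}=h_{pq}$ and $h_{p\bar q}=h_{pq}^{-1}$. The charges are then the $h_{rq}h_{rp}^{-1}$. Put $s=-\omega^{1/2}$. Square brackets denote Weyl ordering in one space: $[X^aZ^b]=[Z^bX^a]=s^{-ab}X^aZ^b$.

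**Lemma 2.** *Let $R$ be balanced. Let either $T=R$ and $(p,q,r)$ be an ordering of $(b,c,d)$, or $T=R^{-1}$ and $(p,q,r)$ be an ordering of $(\bar b,\bar c,\bar d)$. Then*
$$Th_{rq}T^{-1}=A\,h_{pq}+B\,[h_{pq}h_{qp}]\,h_{rp}^{-1}+C\,h_{qp}h_{rp}^{-1}h_{rq}, \tag{10}$$
$$A=\xi_q(\bar r,p),\qquad C=\xi_p(\bar r,q),\qquad B=A\,\xi_p(\bar r,\bar q)=C\,\xi_q(\bar r,\bar p). \tag{11}$$
*Moreover, with $\kappa=\tau_{\bar pr}\tau_{\bar q\bar r}\tau_{pq}/(\tau_{\bar p\bar q}\tau_{p\bar r}\tau_{qr})$,*
$$T\big(h_{pr}h_{rq}^{-1}+\xi_r(p,q)[h_{qr}h_{rq}^{-1}]\big)T^{-1}=\kappa\big(h_{qr}h_{rp}+\xi_r(\bar q,\bar p)[h_{pr}h_{rp}]\big)[h_{pq}h_{qp}]^{-1}. \tag{12}$$

*Proof.* Insert (7) in the formulas for $\hat U_1,\hat U_2,\hat Z_1,\check X_1,\check X_2,\check Z_2$. They become (10), (11) for
$$(p,q,r)=(b,d,c),\ (c,d,b),\ (b,c,d),\ (\bar b,\bar d,\bar c),\ (\bar c,\bar d,\bar b),\ (\bar c,\bar b,\bar d).$$
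Multiplying (10) by the charge $h_{rp}h_{rq}^{-1}$ exchanges $p$ and $q$, which gives the other six cases.

For (12), define for every ordering
$$H_{pq}=\frac{\tau_{q\bar r}}{\tau_{\bar q\bar r}}\,h_{pq},\qquad H'_{pq}=\frac{\tau_{qr}}{\tau_{\bar qr}}\,Th_{pq}T^{-1}.$$
In these variables all three coefficients of (10) equal 1. Write $[h_{pq}h_{qp}]=\epsilon h_{pq}h_{qp}$. By (9), $\epsilon=s^{\pm1}$ is unchanged by cyclic shifts of $(p,q,r)$. With $L=H_{qr}+\epsilon^{-1}H_{pr}$, formula (10) gives
$$H'_{pr}=H_{qr}+\epsilon LH_{rq}H_{pq}^{-1},\qquad H'_{qr}=H_{pr}+LH_{rp}H_{qp}^{-1}.$$
Therefore
$$H'_{pr}+\epsilon^{-1}H'_{qr}=L\big(1+\epsilon H_{rq}H_{pq}^{-1}+\epsilon^{-1}H_{rp}H_{qp}^{-1}\big)=LH_{rp}[H_{pq}H_{qp}]^{-1}H'_{rq}.$$
Multiplying on the right by $(H'_{rq})^{-1}$ gives (12). $\square$

Formula (10) is the mapping of [6, 7] in symmetric notation. The underlying spatial symmetry of $R$ is known from [3].

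## 2. The modified tetrahedron equation

### 2.1. The general solution

The MTE is the identity in $V^{\otimes6}$
$$R^{(1)}_{123}R^{(2)}_{145}R^{(3)}_{246}R^{(4)}_{356}=\rho\,R^{(8)}_{356}R^{(7)}_{246}R^{(6)}_{145}R^{(5)}_{123}, \tag{13}$$
where $\rho$ is a scalar. From now on labels lie in $\mathbb Z_8$ and $\bar k=k+4$. To $R^{(k)}$ and $R^{(\bar k)}$ we attach
$$(b,c,d)=(2,3,4),\ (5,3,4),\ (5,6,4),\ (5,6,7)\qquad\text{for }k=1,2,3,4. \tag{14}$$

Given $v_1,\dots,v_8\in\mathbb C^3$, let $\Delta_{ijk}$ be the determinant of $v_i,v_j,v_k$, with the columns arranged in the order
$$8,\ 3,\ 6,\ 1,\ 4,\ 7,\ 2,\ 5. \tag{15}$$
A triple of labels is *transversal* if its members are distinct modulo 4. There are 32 such triples. The vectors are *admissible* if the 32 transversal minors and the eight minors $\Delta_{kd\bar d}$, with $d$ as in (14), are non-zero.

**Proposition 1.** *Let $N\ge2$ and let $R^{(1)},\dots,R^{(8)}$ be Fermat matrices, not assumed to be balanced. They satisfy (13) for some $\rho$ if and only if there are admissible vectors $v_1,\dots,v_8$ and $N$-th roots $\tau_{ijk}$ of these forty minors such that each $R^{(k)}$ is given by (7) with $\tau_{ij}=\tau_{kij}$.*

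Let $\pi_i\in\mathbb P^2$ be the point defined by $v_i$. Then $R^{(k)}$ is obtained by omitting $\pi_{\bar k}$ and projecting the other six points from $\pi_k$. The order (15) induces the hexagon of Section 1.2 on these six points, so the Fermat equations hold.

The 32 transversal $\tau_{ijk}$ are the line-section variables of [7] with the couplings set to 1. Thus the "if" part is the result of [7] in new coordinates, and the "only if" part is its converse.

### 2.2. Dihedral symmetry

We first put all eight factors on the same footing; compare the eight forms of the TE in [14]. Let $S_k=R^{(k)}$ for $k=1,\dots,4$ and $S_k=(R^{(k)})^{-1}$ for $k=5,\dots,8$. Put
$$G_k=S_kS_{k+1}\cdots S_{k+7}.$$
The $G_k$ are conjugate, and (13) says that they are scalar.

The eight assignments (9), (14) are restrictions of a single one:
$$\begin{array}{llllll}h_{34}=U_1,&h_{24}=U_2,&h_{23}=X_3,&h_{14}=U_4,&h_{13}=X_5,&h_{12}=U_6,\\ h_{43}=Z_1,&h_{42}=Z_2^{-1},&h_{32}=Z_3^{-1},&h_{41}=Z_4,&h_{31}=Z_5,&h_{21}=Z_6.\end{array} \tag{16}$$
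We call a residue modulo 4 a *line*. Each tensor factor belongs to a pair of lines, and $S_k$ acts on the three factors not involving the line $k$. Two properties follow from (14) and (16).

- The triple of labels attached in Lemma 2 to $T=S_k^{\pm1}$ is $\{k\pm1,k\pm2,k\pm3\}$.
- One has $[h_{km}h_{mk}]=s^{\eta}h_{km}h_{mk}=s^{-\eta}h_{mk}h_{km}$, with $\eta=1,-1,1$ for $m-k=1,2,3$.

Hence the MTE, the charges and (10)–(12) keep their form under the sixteen relabellings
$$k\to k+t,\quad S_k\to S_{k+t}\qquad\text{and}\qquad k\to t-k,\quad S_k\to S_{t-k}^{-1}. \tag{17}$$
The reflections replace $s$ by $s^{-1}$, which does not affect any argument below. In those arguments $U_i,X_i,Z_i$ are only names for the $h$'s.

Call the line $r$ *regular* for $S_k$ if (10) holds for both $T=S_k^{\pm1}$ with some non-zero $A,B,C$. Call it *commutative* for $S_k$ if $Th_{rq}T^{-1}$ commutes with $h_{rq}$. This condition does not depend on the choice of $T$ or, by the charges, of $q$.

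Lemmas 1 and 2 now say the following. The lines $b$ and $c$ of a Fermat matrix are always regular. The matrix is balanced exactly when the line $d$ is commutative, and then $d$ is regular too.

### 2.3. Transport of one Weyl generator

Assume that the line 3 is regular for $S_1,S_2,S_5,S_6$. Let $A_k,B_k,C_k$ be the coefficients in (10), taken with $(p,q,r)=(2,4,3)$ for $S_1,S_5^{-1}$ and with $(5,4,3)$ for $S_2,S_6^{-1}$. Put
$$K=Z_2^{-1}Z_4^{-1},\qquad P=B_2[U_4Z_4^{-1}]+A_1C_2U_2Z_4^{-1},\qquad P'=B_5[U_2Z_2^{-1}]+A_6C_5U_4Z_2^{-1}.$$
Write $\tilde O=S_7^{-1}OS_7$ and $Y=S_8Z_5S_8^{-1}$.

**Lemma 3.** *The operator $U_1$ commutes with $G_3,G_4,G_5$ if and only if*
$$Y=m_0+m_1Z_3+m_2Z_3Z_5,\qquad m_i\in\mathrm{End}\,V_6,$$
*and*
$$C_1C_2=C_5C_6, \tag{18}$$
$$A_5\tilde U_2=A_2U_4+Pm_0, \tag{19}$$
$$B_6C_5\tilde U_4=B_1C_2U_2+\big(B_2U_4Z_2+A_1C_2[U_2Z_2]\big)m_2, \tag{20}$$
$$\tilde P'=Pm_1. \tag{21}$$
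*In that case the line 3 is commutative for $S_8$, and the lines 1 and 2 are commutative for $S_7$.*

*Proof.* Since $U_1$ commutes with $S_3$ and $S_4$, the condition is $S_8O_LS_8^{-1}=S_7^{-1}O_RS_7$, where
$$O_L=S_1S_2U_1(S_1S_2)^{-1},\qquad O_R=(S_5S_6)^{-1}U_1S_5S_6.$$
Applying (10) twice on each side gives
$$\begin{aligned}O_L&=A_2U_4+PZ_5+(s^{-1}B_1C_2U_2+C_1C_2U_1)KZ_3Z_5,\\ O_R&=A_5U_2+P'Z_3+(s^{-1}B_6C_5U_4+C_5C_6U_1)KZ_3Z_5.\end{aligned}$$
The matrix $S_8$ acts on the spaces $3,5,6$ and commutes with $Z_3Z_5$. The matrix $S_7$ acts on $2,4,6$ and commutes with $K$. So the condition reads
$$A_2U_4+PY+(s^{-1}B_1C_2U_2+C_1C_2U_1)KZ_3Z_5=A_5\tilde U_2+\tilde P'Z_3+(s^{-1}B_6C_5\tilde U_4+C_5C_6U_1)KZ_3Z_5.$$

Expand in the Weyl monomials of the spaces $1,3,5$. The operator $P$ is non-zero and acts on other spaces than $Y$, so $Y$ must have the stated form. The monomials $U_1Z_3Z_5$, $1$, $Z_3Z_5$, $Z_3$ are independent for every $N\ge2$. Their coefficients give (18)–(21).

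Finally, $Y$ commutes with $Z_5$, the right side of (19) commutes with $U_2$, and that of (20) commutes with $U_4$. $\square$

## 3. Parameterization by eight points in the plane

We now prove Proposition 1. In Sections 3.1–3.3 we assume that the MTE holds.

### 3.1. All eight matrices are balanced

Apply the last statement of Lemma 3 after the following relabellings.

| Relabelling | Regularity needed | Commutativity obtained |
|---|---|---|
| $k\to k,\ k+4$ | line 3 for $S_1,S_2,S_5,S_6$ | line 3 for $S_4,S_8$ |
| $k\to k+2,\ k+6$ | line 1 for $S_3,S_4,S_7,S_8$ | line 4 for $S_1,S_5$ |
| $k\to k+3,\ k+7$ | line 2 for $S_1,S_4,S_5,S_8$ | line 4 for $S_2,S_6$ |
| $k\to 2-k,\ 6-k$ | line 3 for $S_1,S_4,S_5,S_8$ | line 4 for $S_3,S_7$ |

By (14), the first three hypotheses concern only lines $b$ or $c$, so they hold. The first row shows that $R^{(4)}$ and $R^{(8)}$ are balanced, and this supplies the last hypothesis. Every conclusion concerns the line $d$. Hence all eight matrices are balanced.

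### 3.2. Ceva relations

Write each $R^{(k)}$ in the form (7), with its own numbers $\tau^k_{ij}$ and ratios $\xi^k$. For a transversal triple, let $q$ represent the missing line. The *Ceva relation* $(ijk)$ is
$$\xi^i_q(j,k)\,\xi^j_q(k,i)\,\xi^k_q(i,j)=1. \tag{22}$$
It does not depend on the order of $i,j,k$ or on the representative $q$.

Use (10) for $S_8$ with $(p,q,r)=(2,1,3)$, and for $S_7^{-1}$ with $(5,4,6)$ and $(6,4,5)$:
$$\begin{aligned}Y&=A_8Z_6+B_8[U_6Z_6]Z_3+C_8U_6Z_3Z_5,\\ \tilde U_2&=A_7U_4+\big(B_7[U_4Z_4^{-1}]+C_7U_2Z_4^{-1}\big)Z_6,\\ \tilde U_4&=A_7'U_2+\big(B_7'[U_2Z_2]+C_7'U_4Z_2\big)U_6.\end{aligned}$$
Given (18), equations (19) and (20) are equivalent to the first column below. By (11), each entry is a Ceva relation.

| Equation | In terms of $\xi$ | Relation |
|---|---|---|
| $A_2=A_5A_7$ | $\xi^2_4(7,5)=\xi^5_4(7,2)\,\xi^7_4(2,5)$ | $(257)$ |
| $B_7/C_7=C_7'/B_7'=B_2/(A_1C_2)$ | $\xi^7_4(2,1)=\xi^2_4(7,1)/\xi^1_4(7,2)$ | $(712)$ |
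| $B_7/A_7=A_8B_2/A_2$ | $\xi^7_5(2,8)=\xi^8_1(7,2)\,\xi^2_5(7,8)$ | $(782)$ |
| $A_7'=B_1C_6/(C_1B_6)$ | $\xi^7_4(1,6)=\xi^1_4(7,6)/\xi^6_4(7,1)$ | $(671)$ |
| $B_7'/A_7'=C_8A_1/B_1$ | $\xi^7_6(1,8)=\xi^8_2(7,1)/\xi^1_2(7,8)$ | $(781)$ |

The transversal triples form four orbits under $k\to k+1$, represented by $257$, $712$, $671$ and $781$. So all 32 Ceva relations hold.

**Lemma 4.** *If all Ceva relations hold, the eight arrays can be rescaled so that $\tau^k_{ij}$ is symmetric in $k,i,j$ on transversal triples.*

*Proof.* Fix a line $q$. The six labels outside it are the vertices of an octahedron whose faces are transversal triples. For an edge $ij$ put $r_i(j)=\tau^i_{qj}/\tau^i_{\bar qj}$.

By (22), the product of $r_i(j)/r_j(i)$ around each face is 1. The octahedron is simply connected, so $r_i(j)/r_j(i)=u_j/u_i$ for some numbers $u_i$. Rescaling the array $\tau^i$ with $t_q=u_i$ makes $r_i(j)=r_j(i)$. This leaves the corresponding ratios for the other lines unchanged, so it can be done for all four lines.

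Now $D_{ij}=\tau^i_{jk}/\tau^j_{ik}$ is unchanged by $k\to\bar k$. On each of the four octahedra it is therefore a function of the oriented edge $ij$. Its product around a face is identically 1, so $D_{ij}=w_j/w_i$, where the $w_i$ depend on the octahedron.

It remains to multiply $\tau^i_{jk}$ by the $w_i$ of the octahedron containing $ijk$. For fixed $i$ these are three constants, one for each pair of lines. Any three non-zero constants have the form $t_jt_k$ with $t_j=t_{\bar j}$, so this is a rescaling. $\square$

### 3.3. Reconstruction of the points

We now have 32 non-zero numbers $\tau_{ijk}$ satisfying (8) for each $k$. Consider the eight triples that are consecutive in the cyclic order (15), together with eight more:
$$836,\ 361,\ 614,\ 147,\ 472,\ 725,\ 258,\ 583; \tag{23}$$
$$178,\ 167,\ 168,\ 128,\ 127,\ 278,\ 138,\ 238. \tag{24}$$
There are vectors, unique up to $SL_3$, with $\Delta=\tau^N$ on these sixteen triples. They are found in five steps.

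1. Choose a basis $v_1,v_7,v_8$ with the prescribed minor $178$.
2. The minors $128,127,278$ determine $v_2$.
3. The minors $167,168$ determine $v_6$ modulo $v_1$, and $138,238$ determine $v_3$ modulo $v_8$.
4. The minor $836$ fixes $v_6$, because $\Delta_{138}\ne0$. Then $361$ fixes $v_3$, because $\Delta_{168}\neq0$.
5. The minors $614,147,472$ determine $v_4$, and $725,258,583$ determine $v_5$. The determinants of these two linear systems are $\pm\Delta_{167}\Delta_{127}$ and $\pm\Delta_{278}\Delta_{238}$.

Both $\Delta$ and $\tau^N$ satisfy (8). For $k=1$ this relation expresses the values on $123,124,134$ through those on (23), (24), dividing only by non-zero numbers. Replacing $167,168,178$ by these three triples turns the list into its image under $k\to k+1$. By induction, $\Delta=\tau^N$ on all transversal triples.

The Fermat equations then give $(\tau^k_{d\bar d})^N=\Delta_{kd\bar d}$, so the vectors are admissible. This proves the "only if" part.

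### 3.4. Every admissible configuration gives a solution

Let the matrices be given by the roots $\tau_{ijk}$. All Ceva relations then hold identically. Both sides of (18) equal $\tau_{146}\tau_{257}/(\tau_{167}\tau_{245})$, and (19), (20) follow from the table in Section 3.2.

The relations $(567)$ and $(712)$ give
$$\frac{B_5}{A_6C_5}=\xi^7_4(5,6),\qquad \frac{B_2}{A_1C_2}=\xi^7_4(2,1).$$
So (12), for $T=S_7^{-1}$ and $(p,q,r)=(5,6,4)$, reads
$$\tilde P'=\kappa\,\frac{A_6C_5}{A_1C_2}\,P\,[U_6Z_6].$$
Here
$$\kappa=\frac{\tau_{147}\tau_{278}\tau_{567}}{\tau_{127}\tau_{578}\tau_{467}},\qquad A_6C_5=\frac{\tau_{467}\tau_{568}\tau_{257}}{\tau_{678}\tau_{567}\tau_{245}},\qquad A_1C_2=\frac{\tau_{147}\tau_{128}\tau_{257}}{\tau_{178}\tau_{127}\tau_{245}}.$$
The prefactor is $\tau_{278}\tau_{178}\tau_{568}/(\tau_{128}\tau_{678}\tau_{578})=B_8$, which proves (21).

By Lemma 3 and (17), both $h_{k,k+1}$ and $h_{k+1,k}$ commute with $G_k,G_{k+1},G_{k+2}$. Hence $G_5$ acts trivially on the spaces $1,4,6$, and $G_4$ acts trivially on the space 3. Since $G_5=S_4^{-1}G_4S_4$, it commutes with
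$$\begin{aligned}S_4^{-1}X_3S_4&=AX_5+\big(B[X_5Z_5]+CZ_5X_3\big)Z_6^{-1},\\ S_4^{-1}Z_3^{-1}S_4&=A'U_6+B'[U_6Z_6]Z_5^{-1}+C'Z_6Z_5^{-1}Z_3^{-1},\end{aligned}$$
where all six coefficients are non-zero.

Taking components in the space 6, we see that $G_5$ commutes with $X_5,Z_5,X_3,Z_3$. It therefore acts on the space 2 alone. By (2), every $S_k$ commutes with $Z_1Z_2Z_4$ and $X_2X_3Z_6^{-1}$. So $G_5$ is a scalar, and Proposition 1 is proved. $\square$

## 4. Consequences

### 4.1. Counting the solutions

**Proposition 2.** *The solutions of the MTE in Fermat matrices correspond bijectively to the points of a connected unramified covering, of degree $N^{24}$, of the eight-dimensional space of admissible configurations modulo $PGL_3$.*

*Proof.* By (10) and (11), the matrices and the ratios $\xi^k$ determine each other. If two systems $\tau$ have the same ratios, their quotient $f$ has $f_{qjk}/f_{\bar qjk}$ independent of $j,k$. Thus $f_{ijk}=t_it_jt_k$ up to four constants, one for each missing line, and these can be absorbed in the $t_i$.

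The map from $(t_i)$ to the eight products over (23) has kernel $t_1=\dots=t_8$, $t_1^3=1$. It is therefore surjective, and its kernel acts trivially. So each solution has a unique system $\tau$ equal to 1 on (23). By Section 3.3, the minors (24) are then coordinates on the space of configurations, and the other 24 transversal roots are arbitrary.

The transversal minors are distinct irreducible polynomials in the $v_i$. A small loop around the zero set of one of them changes only its own root. Hence the covering is connected. $\square$

The eight parameters and sixteen phases of [7] are thus exactly the right number: $N^{24}=N^8\cdot N^{16}$, where $N^8$ counts the roots of the parameters themselves.

**Remark 1.** Eight general points lie on a smooth cubic. In its Weierstrass uniformization, up to rescaling,
$$\Delta_{ijk}=\sigma(u_i+u_j+u_k)\,\sigma(u_j-u_i)\,\sigma(u_k-u_i)\,\sigma(u_k-u_j).$$
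So a generic solution of a single MTE already has an elliptic parameterization, although curves of any genus can be used to write solutions [8].

### 4.2. The ordinary tetrahedron equation

**Proposition 3.** *Fermat matrices with $R^{(\bar k)}=R^{(k)}$ satisfy (13) if and only if they are given by (7) with numbers $\tau_{ij}=\theta_{ij}$ independent of $k$, where*
$$\theta_{ij}^N=\lambda_j-\lambda_i\qquad(i\text{ before }j\text{ in (15)})$$
*for some $\lambda_1,\dots,\lambda_8\in\mathbb C$. The points $\pi_i$ then lie on a smooth conic, and $\rho=1$.*

This is the ZBB solution in the cross-ratio form of [8], with five essential parameters.

*Proof.* For sufficiency take $v_i=(1,\lambda_i,\lambda_i^2)$ and $\tau_{ijk}=\theta_{ij}\theta_{jk}\theta_{ik}$ in Proposition 1.

Conversely, Proposition 1 gives points $\pi_i$ with $\xi^k=\xi^{\bar k}$. The $N$-th powers of $\xi^4_7(i,j)=\xi^8_7(i,j)$ show that the projections of the other six points from $\pi_4$ and from $\pi_8$ are projectively equivalent. Since $\pi_4\neq\pi_8$, Steiner's theorem puts all eight points on a conic.

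A straight line contains points from at most two of the pairs $\{\pi_k,\pi_{\bar k}\}$. On a singular conic, $\pi_4$ and $\pi_8$ would therefore be collinear with another pair, contrary to admissibility. So the conic is smooth, and we may take $v_i$ proportional to $(1,\lambda_i,\lambda_i^2)$.

It remains to treat the roots. For $q=1,\dots,4$ put $r_k(i)=\tau_{kqi}/\tau_{k\bar qi}$, which is symmetric in $k,i$. The condition $\xi^k=\xi^{\bar k}$ says that $r_k(i)/r_{\bar k}(i)$ is independent of $i$. Hence $r_k(i)=f_q(k)f_q(i)$ for some function $f_q$, and
$$\xi^k_q(i,j)=\frac{f_q(i)}{f_q(j)},\qquad \frac{f_q(p)}{f_q(\bar p)}=\frac{f_p(q)}{f_p(\bar q)}.$$
For distinct $p,q\in\{1,\dots,4\}$ set
$$\theta_{\bar p\bar q}=1,\qquad\theta_{q\bar p}=f_q(\bar p),\qquad \theta_{pq}=f_q(p)f_p(\bar q).$$
This array is symmetric and reproduces all the $\xi^k$.

The arrays $\theta_{ij}^N$ and $\lambda_j-\lambda_i$ have the same ratios $\xi^N$. Their quotient is therefore $u_iu_jc_{ij}$, where $c_{ij}$ depends only on the lines of $i$ and $j$. Dividing $\theta$ by $N$-th roots of these factors changes no $\xi$ and gives the stated form.

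Taking determinants in (13) gives $\rho^{N^6}=1$. The set of pairs $(\lambda,\theta)$ is connected, by the argument of Proposition 2, so $\rho$ is constant. By what we have shown, this set contains the solution of [3], for which $\rho=1$ (see [8, Section 1.1] for the present conventions). $\square$

### 4.3. Arbitrary auxiliary matrices

When the MTE is used to exchange two layers, four of its matrices are Boltzmann weights and four are auxiliary. The auxiliary ones need not be assumed to have the form (1).

**Proposition 4.** *Let $R^{(1)},R^{(2)},R^{(5)},R^{(6)}$ be balanced Fermat matrices. Let the other four be invertible matrices that commute with the charges (2) and have $\langle i|R|j\rangle\ne0$ whenever $i_2+i_3=j_2+j_3$. If (13) holds, these four are scalar multiples of Fermat matrices, and Proposition 1 applies.*

*Proof.* Lemma 3 uses only the invertibility and the charges of $S_3,S_4,S_7,S_8$. The operator $Y$ has the same commutation relations as $Z_5$ with the charges $X_5X_6$ and $U_3Z_6$ of $S_8$. Hence $m_0,m_1,m_2$ are multiples of $Z_6$, $U_6Z_6$, $U_6$ respectively.

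Rename the spaces of $R=R^{(7)}$ as $1,2,3$. Then (19)–(21) become
$$\hat U_1=aU_2+f\Lambda Z_2^{-1}Z_3,\qquad \hat U_2=a'U_1+g\Lambda Z_1U_3,\qquad \hat U_2-x_2\hat U_1=e\Lambda Z_2^{-1}U_3Z_3\hat Z_1,$$
with a common $\Lambda=U_2-\omega x_1U_1$ and with $aa'x_1x_2\ne0$. The first identity is the recursion
$$(\omega^{-j_1}-a\omega^{-i_2})\langle i|R|j\rangle=f\omega^{-i_2}(1-\omega^{i_2-i_1+1}x_1)\langle i_1,i_2+1,i_3-1|R|j\rangle.$$

For each $i$ the left side is non-zero for some $j$. So $f\neq0$ and $x_1^N\neq1$. The right side then never vanishes on the support of $R$, so $a^N\ne1$. Choose $y_1$ with $x_1^N+y_1^N=1$, and put $x_4=1/(\omega a)$, $y_4=-y_1f/a$. Iterating the recursion $N$ times gives $x_4^N+y_4^N=1$.

The other two identities give Fermat points $p_3$ and $p_2$ in the same way. Thus $R$ satisfies (3) and (5). Together with the charges, these determine it up to a scalar.

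The relabellings $k\to3-k$, $k\to k+4$ and $k\to7-k$ treat $R^{(4)}$, $R^{(3)}$ and $R^{(8)}$. They are allowed because all lines are regular for $S_1,S_2,S_5,S_6$. For $R^{(4)}$ one again obtains identities of the form (3), and for the other two, identities of the form (4) with a common $\Lambda'$. In each case (21), multiplied by a product of charges, has the form (5). The same argument applies, with rows and columns exchanged in the last two cases. $\square$

## 5. Conclusions

For every $N\ge2$, the MTE with Fermat curve weights has exactly one irreducible family of solutions. It is parameterized by eight points in the plane and by $N$-th roots of their minors. The Fermat equations are Plücker relations, and the conditions linking different $R$-matrices are the Ceva relations (22). The free parameterization of [7] is therefore complete, and the ZBB solution is the part of it that solves the ordinary TE.

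The classification does not cover degenerate points with $xy=0$, or auxiliary matrices with additional zero entries. We have also not determined $\rho$ away from the ordinary TE; its $N^3$-th power is computed in [7]. Plücker coordinates carry a cluster structure [15], and it would be interesting to use it to extend the classification to these degenerate cases.

## References

[1] Zamolodchikov A B 1981 *Commun. Math. Phys.* **79** 489

[2] Bazhanov V V and Baxter R J 1992 *J. Stat. Phys.* **69** 453

[3] Sergeev S M, Mangazeev V V and Stroganov Yu G 1996 *J. Stat. Phys.* **82** 31

[4] Mangazeev V V and Stroganov Yu G 1993 Elliptic solution for modified tetrahedron equations, hep-th/9305145

[5] Boos H E, Mangazeev V V and Sergeev S M 1995 *Int. J. Mod. Phys. A* **10** 4041

[6] Sergeev S M 1999 *J. Phys. A: Math. Gen.* **32** 5639

[7] von Gehlen G, Pakuliak S and Sergeev S 2003 Explicit free parameterization of the modified tetrahedron equation, *J. Phys. A: Math. Gen.* **36** 975, nlin/0208035

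[8] von Gehlen G, Pakuliak S and Sergeev S 2003 Theta function parameterization and fusion for 3-D integrable Boltzmann weights, nlin/0305031

[9] Sun X and Yagi J 2022 Cluster transformations, the tetrahedron equation and three-dimensional gauge theories, arXiv:2211.10702

[10] Inoue R, Kuniba A and Terashima Y 2023 Tetrahedron equation and quantum cluster algebras, arXiv:2310.14529

[11] Ip I C-H and Yamazaki M 2014 Quantum dilogarithm identities at root of unity, arXiv:1412.5777

[12] Bazhanov V V, Kashaev R M, Mangazeev V V and Sergeev S M 2025 Quantum dilogarithms and new integrable lattice models in three dimensions, arXiv:2512.23338

[13] Yagi J 2026 State integral models and the tetrahedron equation, arXiv:2603.09230

[14] Hietarinta J and Nijhoff F 1997 A note on the eight tetrahedron equations, q-alg/9706001

[15] Scott J S 2006 *Proc. London Math. Soc.* **92** 345
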